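\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ddJ}{\partial \partial_J}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\Hs}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[The quaternionic $(n-1)$-plurisubharmonic equation]{Nonexistence for the quaternionic $(n-1)$-plurisubharmonic Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Monge-Amp\`ere equation for $(n-1)$-quaternionic plurisubharmonic functions, solved on compact hyperk\"ahler manifolds by Fu-Xu-Zhang, need not have a solution on a compact HKT manifold. We give locally flat examples in every quaternionic dimension $n \geq 3$.
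\end{abstract}

\maketitle

\section{Introduction}

Let $(M,I,J,K)$ be a compact connected hypercomplex manifold of quaternionic dimension $n \geq 3$. A hyperhermitian metric on $M$ determines a positive $(2,0)$-form
\begin{equation*}
\Omega = \omega_J + \sqrt{-1}\, \omega_K
\end{equation*}
with respect to $I$, and we call this form a metric as well. Given two metrics $\Omega$ and $\Omega_0$ and a smooth function $F$, the Monge-Amp\`ere equation for $(n-1)$-quaternionic plurisubharmonic functions asks for a real function $u$, a constant $b$ and a metric $\Omega_u$ with
\begin{equation}\label{maineq}
\Omega_u^{n-1} = \Omega_0^{n-1} + \ddJ u \wedge \Omega^{n-2}, \qquad \Omega_u^n = e^{F+b}\, \Omega^n.
\end{equation}
Here $\partial_J = J^{-1} \overline{\partial} J$.

A metric $\Omega$ is {\em hyperk\"ahler} if
\begin{equation*}
d\Omega = 0,
\end{equation*}
{\em HKT} (hyperk\"ahler with torsion, see \cite{GP}) if
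\begin{equation*}
\partial \Omega = 0,
\end{equation*}
and {\em quaternionic balanced} (see \cite{LW}) if
\begin{equation*}
\partial \Omega^{n-1} = 0.
\end{equation*}
If $\Omega$ is HKT and $\Omega_0$ is quaternionic balanced, then so is $\Omega_u$. A solution of \eqref{maineq} therefore gives a quaternionic balanced metric with prescribed volume form. This is the reason Fu-Xu-Zhang \cite{FXZ} set up the equation for an HKT metric $\Omega$.

The complex version of \eqref{maineq} goes back to Fu-Wang-Wu \cite{FWW}. Tosatti-Weinkove solved it first on K\"ahler manifolds \cite{TW1} and then for an arbitrary pair of Hermitian metrics \cite{TW2}; see also \cite{Sz,STW}. In the quaternionic setting Gentili-Zhang \cite{GZ} solved \eqref{maineq} for flat hyperk\"ahler $\Omega$. Fu-Xu-Zhang \cite{FXZ} solved it for every hyperk\"ahler $\Omega$, with $\Omega_0$ and $F$ arbitrary, and Gentili-Vezzoni \cite{GV1} extended this to a large class of concave equations. The uniform estimate for $u$ is known on every compact hyperhermitian manifold \cite{FXZ}. These results leave open whether \eqref{maineq} is solvable for all HKT metrics, as the complex case would suggest.

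We prove that it is not.

\begin{theorem}\label{mainthm}
For every $n \geq 3$ there are a locally flat hypercomplex structure on
\begin{equation*}
M = S^1 \times S^7 \times T^{4n-8},
\end{equation*}
HKT metrics $\Omega$ and $\Omega_0$, and a function $F \in C^\infty(M)$ such that \eqref{maineq} has no solution $(u,b) \in C^2(M) \times \R$.
\end{theorem}

Thus the hyperk\"ahler hypothesis of \cite{FXZ} cannot be weakened to HKT, and the quaternionic analogue of the theorem of \cite{TW2} is false. In particular, the second order estimate that is missing from the continuity method does not hold.

\begin{corollary}\label{maincor}
With $M$, $\Omega$, $\Omega_0$ and $F$ as in Theorem \ref{mainthm}, there are $t_j \in [0,1]$ and smooth solutions $(u_j,b_j)$ of \eqref{maineq}, with $t_j F$ in place of $F$, such that $\sup_M u_j = 0$ and $\|u_j\|_{C^2(M)} \to \infty$.
\end{corollary}

When $n=2$, equation \eqref{maineq} is the quaternionic Monge-Amp\`ere equation of Alesker-Verbitsky \cite{AV2}; see \cite{Al,DS} and the recent papers \cite{GTV,GV2}. Our argument uses $n \geq 3$ in an essential way and does not apply to that equation. We also point out what Theorem \ref{mainthm} leaves undecided. It concerns the scalar equation \eqref{maineq}, and does not exclude quaternionic balanced metrics of prescribed volume that are not of the form $\Omega_u$. In our examples $\Omega_0 \neq \Omega$ and the canonical bundle of $(M,I)$ is nontrivial. We do not know whether \eqref{maineq} is always solvable on HKT manifolds with trivial canonical bundle.

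We now outline the proof. The manifold $M$ is the product of a torus with the quotient of $\HH^2 \setminus \{0\}$ by
\begin{equation*}
(q,x) \mapsto (e^8 q, e x).
\end{equation*}
For symmetric data, \eqref{maineq} becomes
\begin{equation*}
\mu_1 \mu_2 (\mu_1+\mu_2)^{n-2} = e^{(n-1)(F+b)},
\end{equation*}
where $\mu_1, \mu_2 > 0$ are the eigenvalues of the quaternionic Hessian of a potential $U(q,x)$. We take $F$ very negative on the half of $M$ where $\re x \geq 0$, and show that the oscillation of $u$ stays bounded however negative $F$ is there. We then compare $U(q,x) - U(0,x)$ with
\begin{equation*}
B(q,x) = |q|^{1/2} (\re x)^{4/3} |x|^{-16/3}.
\end{equation*}
This barrier has the product form of Pogorelov's singular solutions \cite{Po}, but it vanishes along the edge $\re x = 0$. The two different rates of dilation allow it to be both plurisubharmonic and invariant. The factor $(\mu_1+\mu_2)^{n-2}$ keeps it a subsolution up to the edge. The maximum principle then gives $U(q,x) - U(0,x) \geq \delta B$ for some $\delta>0$, which is impossible for a differentiable function.

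\section{Reduction to a Hopf manifold and notation}

We regard $\HH^m$ as a right $\HH$-module, with $I,J,K$ acting by right multiplication by $i,j,k$, and we write $\langle \cdot, \cdot \rangle$ for the Euclidean inner product. A real quadratic form is {\em hyperhermitian} if it is invariant under $I$, $J$ and $K$. The eigenvalues of such a form $A$ with respect to a hyperhermitian metric $g$ come in groups of four. We count each group once, and write $\tr_g A$ and $\det_g A$ for the sum and product of the resulting $m$ numbers.

The correspondence between metrics and $(2,0)$-forms extends linearly to all hyperhermitian forms. On an open subset of $\HH^m$ it takes $\ddJ u$ to a fixed positive multiple of the quaternionic Hessian
\begin{equation}\label{hess}
\Hs u(X) = \sum_{\epsilon \in \{1,i,j,k\}} D^2 u (X\epsilon, X\epsilon),
\end{equation}
see \cite{AV1}. The multiple depends only on conventions and can be absorbed into $u$, so we take it to be one. A metric that is locally a quaternionic Hessian is HKT, since $\partial^2 = 0$. All the manifolds below have affine $\HH$-linear transition maps, so \eqref{hess} is globally defined on them.

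Let $G$ be the Riemannian metric of $\Omega$. At each point choose a $G$-orthonormal quaternionic basis that diagonalizes $\Omega_0$, with eigenvalues $\alpha_1, \ldots, \alpha_n$. Let $h$ be the metric that is diagonal in the same basis with eigenvalues $\prod_{l \neq s} \alpha_l$, for $s = 1, \ldots, n$. Applying the Hodge star operator as in \cite[Section 2]{FXZ}, equation \eqref{maineq} is equivalent to
\begin{equation}\label{deteq}
{\det}_G\, h_u = e^{(n-1)(F+b)}, \qquad h_u := h + \frac{1}{n-1} \big( (\tr_G \Hs u)\, G - \Hs u \big) > 0.
\end{equation}

We will use the usual uniqueness statement.

\begin{lemma}\label{unique}
If $(u,b)$ and $(u',b')$ are $C^2$ solutions of \eqref{deteq}, then $b = b'$ and $u - u'$ is constant.
\end{lemma}

\begin{proof}
The forms $h_{tu+(1-t)u'}$ are positive for $t \in [0,1]$. Differentiating the logarithm of their determinant and integrating in $t$ gives, in flat coordinates,
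\begin{equation*}
a^{rs} \partial_r \partial_s (u-u') = (n-1)(b-b')
\end{equation*}
with continuous coefficients. If $D^2 w$ is nonnegative and nonzero, then so are $\Hs w$ and $(\tr_G \Hs w) G - \Hs w$. Hence $(a^{rs})$ is positive definite. Evaluating at a maximum and a minimum of $u-u'$ gives $b = b'$, and the strong maximum principle finishes the proof.
\end{proof}

We now construct the manifold. Write points of $\HH^2$ as $z = (q,x)$ and put
\begin{equation*}
N = \left( \HH^2 \setminus \{0\} \right) / \langle \gamma \rangle, \qquad \gamma(q,x) = (e^8 q, e x).
\end{equation*}
This is a locally flat hypercomplex manifold diffeomorphic to $S^1 \times S^7$. The group $\mathrm{Sp}(1)$ of unit quaternions acts on it by the hypercomplex automorphisms $(q,x) \mapsto (aq,x)$. Define $\varphi$ on $\HH^2 \setminus \{0\}$ by
\begin{equation}\label{phidef}
|q|^2 e^{-16 \varphi} + |x|^2 e^{-2\varphi} = 1.
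\end{equation}
This is the implicit potential used by Gauduchon-Ornea for Hopf surfaces \cite{GO}. By the implicit function theorem $\varphi$ is smooth. It is $\mathrm{Sp}(1)$-invariant and satisfies
\begin{equation}\label{phiprop}
\varphi \circ \gamma = \varphi + 1, \qquad \varphi(0,x) = \log |x|, \qquad \varphi(q,x) \geq \tfrac{1}{8} \log |q|.
\end{equation}

\begin{lemma}\label{hkt}
The form $g = \Hs \varphi$ is an $\mathrm{Sp}(1)$-invariant HKT metric on $N$.
\end{lemma}

\begin{proof}
By \eqref{phiprop} the form descends to $N$, so we only need to check that it is positive. Identify $(\HH^2, I)$ with $\C^4$. Then \eqref{phidef} reads $\sum_s |z_s|^2 e^{-2\kappa_s \varphi} = 1$ with $(\kappa_1, \ldots, \kappa_4) = (8,8,1,1)$. Let $\ell(X) = \sum_{r,s} \varphi_{r \overline{s}} X_r \overline{X_s}$ be the Levi form of $\varphi$. Taking the Levi form of this identity gives
\begin{equation*}
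2 \Big( \sum_s \kappa_s |z_s|^2 e^{-2\kappa_s \varphi} \Big) \ell(X) = \sum_s e^{-2\kappa_s \varphi} \big| X_s - 2 \kappa_s z_s\, \partial \varphi(X) \big|^2.
\end{equation*}
Thus $\ell \geq 0$, and its kernel is contained in a complex line. For $X \neq 0$ the vectors $X$ and $Xj$ are linearly independent over $\C$, so
\begin{equation*}
\Hs \varphi (X) = 4 \ell(X) + 4 \ell(Xj) > 0. \qedhere
\end{equation*}
\end{proof}

Let $T$ be the quotient of $\HH^{n-2}$ by a lattice, with its flat metric $g_T$. Let $\Omega_N$ and $\Omega_T$ be the $(2,0)$-forms of $g$ and $g_T$. On $M = N \times T$ we use the HKT metrics
\begin{equation}\label{metrics}
\Omega = \Omega_N + \Omega_T, \qquad \Omega_0 = 2^{-1/(n-1)} \left( 2\Omega_N + \Omega_T \right).
\end{equation}
With this choice
\begin{equation*}
G = g + g_T, \qquad h = g + 2 g_T.
\end{equation*}

Let $N_+ \subset N$ be the image of $\{ \re x \geq 0 \}$. It is a proper closed $\mathrm{Sp}(1)$-invariant subset. Fix a smooth $\mathrm{Sp}(1)$-invariant function $\chi : N \to [0,1]$ that equals $1$ on $N_+$ and vanishes on a nonempty open set $O$. For a constant $L > 0$ we take
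\begin{equation}\label{Fdef}
F = -L \chi,
\end{equation}
regarded as a function on $M$. We will prove that there is no solution when $L$ is large. From now on $C$ and $c$ denote positive constants that depend only on $n$, $g$ and $\chi$. In particular they never depend on $L$.

Suppose that $(u,b)$ is a $C^2$ solution for the data \eqref{metrics} and \eqref{Fdef}, normalized by $\sup_M u = 0$. The translations of $T$ and the action of $\mathrm{Sp}(1)$ preserve the data and the normalization. By Lemma \ref{unique} they preserve $u$. Hence
\begin{equation*}
v = \frac{u}{n-1}
\end{equation*}
is an $\mathrm{Sp}(1)$-invariant function on $N$. On $\HH^2 \setminus \{0\}$ put
\begin{equation*}
U = \varphi + v,
\end{equation*}
so that $U \circ \gamma = U + 1$. Let $\mu_1, \mu_2$ be the eigenvalues of $\Hs U = g + \Hs v$ with respect to $g$. Then $\tr_g \Hs v = \mu_1 + \mu_2 - 2$, and
\begin{equation*}
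h_u = \big( (\mu_1 + \mu_2)\, g - \Hs U \big) + (\mu_1+\mu_2)\, g_T.
\end{equation*}
The first summand has eigenvalues $\mu_2$ and $\mu_1$. Therefore \eqref{deteq} becomes
\begin{equation}\label{reduced}
\mu_1 \mu_2 (\mu_1+\mu_2)^{n-2} = e^{(n-1)(b - L\chi)}, \qquad \Hs U > 0, \qquad \sup_N v = 0.
\end{equation}

\section{Preliminary estimates}

We first prove bounds for $b$ and $v$ that do not depend on $L$. The uniform estimate is known for equations of this kind \cite{AS,GZ,FXZ}. We include a proof because we need to know that no lower bound for $F$ enters. The last step is the Alexandrov-Bakelman-Pucci argument of B\l ocki \cite{Bl}, as used in \cite{Sz}.

\begin{lemma}\label{0est}
Suppose $(v,b)$ satisfies \eqref{reduced}. Then there is a constant $C_0$, independent of $L$, such that
\begin{enumerate}
\item $\| v \|_{L^1(N)} \leq C_0$,
\item $b \leq C_0$ and $\mu_1 \mu_2 \leq C_0$,
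\item $-C_0 \leq v \leq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $P = \tr_g \Hs$ is elliptic, has smooth coefficients and has no zeroth order term. We have
\begin{equation}\label{Pv}
2 + Pv = \mu_1 + \mu_2 > 0.
\end{equation}
For (1), the weak Harnack inequality \cite[Theorem 8.18]{GT} applies to the nonnegative function $-v$. On concentric coordinate balls of a fixed small radius $r$ it gives
\begin{equation*}
\int_{B_{2r}} (-v) \leq C \Big( \inf_{B_r} (-v) + 1 \Big).
\end{equation*}
Cover $N$ by finitely many such balls $B_r$ and start with one that contains a zero of $v$. An integral bound on one ball bounds the infimum on every ball that meets it. Since $N$ is connected, (1) follows.

For (2), fix a smooth function $\zeta \geq 0$ with compact support in $O$ and integral one. By \eqref{Pv} and (1),
\begin{equation*}
\int_N \zeta\, (\mu_1 + \mu_2) = 2 + \int_N v\, P^* \zeta \leq C.
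\end{equation*}
So $\mu_1 + \mu_2 \leq C$ at some point of $O$. As $\chi = 0$ there, \eqref{reduced} gives $b \leq C$. Then at every point of $N$
\begin{equation*}
(\mu_1 \mu_2)^{n/2} \leq \mu_1 \mu_2 (\mu_1+\mu_2)^{n-2} \leq e^{(n-1)b} \leq C.
\end{equation*}

For (3), lift $v$ to $\HH^2 \setminus \{0\}$ and let $z_0$ be a minimum point with $1 \leq |z_0| \leq e^8$. Let $E$ be the closed Euclidean ball of radius $1/2$ centered at $z_0$. Fix $\varepsilon \in (0,1)$, depending only on $g$, such that $\varepsilon\, \Hs |z|^2 \leq g$ on $E$. The function
\begin{equation*}
w = v + \varepsilon |z-z_0|^2
\end{equation*}
satisfies $w \geq w(z_0) + \varepsilon/4$ on $\partial E$. Hence, for each $\xi \in \R^8$ with $|\xi| < \varepsilon/2$, the minimum of $w - \langle \xi, z - z_0 \rangle$ over $E$ is attained in the interior. At the minimum point $\nabla w = \xi$, and the point belongs to
\begin{equation*}
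S = \left\{ z \in E \ \big| \ D^2 w(z) \geq 0, \ v(z) \leq {\inf}_N\, v + 1 \right\}.
\end{equation*}
On $S$ all four terms in the definition \eqref{hess} of $\Hs w$ are nonnegative, so
\begin{equation*}
0 \leq D^2 w \leq \Hs w \leq \Hs U.
\end{equation*}
Taking real determinants and using (2), we get $\det D^2 w \leq C (\mu_1\mu_2)^4 \leq C$ on $S$. The area formula for $\nabla w$ now gives
\begin{equation*}
c\, \varepsilon^8 \leq \int_S \det D^2 w \leq C\, |S|.
\end{equation*}
On the other hand $|S| \left( -\inf_N v - 1 \right) \leq \int_E |v| \leq C$ by (1). This proves (3).
\end{proof}

On $\{ x \neq 0 \}$ we consider the two $\gamma$-invariant functions
\begin{equation*}
\rho = \frac{|q|}{|x|^8}, \qquad V(q,x) = U(q,x) - U(0,x).
\end{equation*}
The next lemma provides the boundary values for the comparison argument. Set
\begin{equation*}
R = e^{8(C_0+1)},
\end{equation*}
which does not depend on $L$.

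\begin{lemma}\label{boundary}
We have $V \geq 0$ on $\{x \neq 0\}$, and $V \geq 1$ on $\{ \rho = R \}$.
\end{lemma}

\begin{proof}
Fix $x \neq 0$. By \eqref{hess}, $\Hs U(X,0) = (\Delta_q U) |X|^2$, so $q \mapsto U(q,x)$ is subharmonic on $\HH$. It is also radial, by $\mathrm{Sp}(1)$-invariance. The mean value inequality gives $U(0,x) \leq U(q,x)$. Next, \eqref{phiprop} and Lemma \ref{0est} give
\begin{equation*}
V(q,x) \geq \varphi(q,x) - \varphi(0,x) - C_0 \geq \tfrac{1}{8} \log \rho - C_0,
\end{equation*}
and the right hand side equals $1$ when $\rho = R$.
\end{proof}

\section{A singular subsolution}

Write $x_0 = \re x$ and $r = |q|$. On $\{ x \neq 0, \ x_0 \geq 0 \}$ define
\begin{equation}\label{Bdef}
B = r^{1/2} f(x), \qquad f(x) = x_0^{4/3} |x|^{-16/3}.
\end{equation}
Equivalently,
\begin{equation}\label{Binv}
B = \rho^{1/2} \left( \frac{x_0}{|x|} \right)^{4/3}.
\end{equation}
So $B$ is continuous and $\gamma$-invariant, and it is smooth on
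\begin{equation*}
W = \left\{ x_0 > 0, \ 0 < \rho < R \right\}.
\end{equation*}

\begin{lemma}\label{barrier}
The form $\Hs B$ is positive definite on $W$. There is a constant $c_0 > 0$, independent of $L$, such that its eigenvalues $\nu_1, \nu_2$ with respect to $g$ satisfy
\begin{equation}\label{Bbound}
\nu_1 \nu_2 (\nu_1+\nu_2)^{n-2} \geq c_0
\end{equation}
on $W$.
\end{lemma}

\begin{proof}
Since $B$ depends on $q$ only through $r$, its mixed second derivatives are
\begin{equation*}
D^2 B \big( (X,0), (0,Y) \big) = \langle q/r, X \rangle \, \langle \nabla_x B_r, Y \rangle.
\end{equation*}
For quaternions $a$ and $X$ we have $\langle a, X\epsilon \rangle = \langle \overline{X} a, \epsilon \rangle$. Summing over $\epsilon$ in \eqref{hess},
\begin{equation*}
\Hs B(X,Y) = (\Delta_q B) |X|^2 + 2 \big\langle \overline{X} q/r, \overline{Y} \nabla_x B_r \big\rangle + (\Delta_x B) |Y|^2.
\end{equation*}
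Put
\begin{equation*}
\lambda = \Delta_q B = \frac{5}{4}\, r^{-3/2} f, \qquad \sigma = \Delta_x B - \frac{|\nabla_x B_r|^2}{\lambda}.
\end{equation*}
Completing the square,
\begin{equation}\label{square}
\Hs B(X,Y) = \lambda \left| \overline{X} \frac{q}{r} + \frac{1}{\lambda} \overline{Y} \nabla_x B_r \right|^2 + \sigma |Y|^2.
\end{equation}

We now estimate $\sigma$. From $B_r = \frac{1}{2} r^{-1/2} f$ we obtain
\begin{equation*}
\sigma = r^{1/2} \left( \Delta f - \frac{|\nabla f|^2}{5f} \right) = \frac{5}{4}\, r^{1/2} f^{1/5} \Delta \big( f^{4/5} \big).
\end{equation*}
On the half space $\{x_0 > 0\}$ of $\R^4$,
\begin{equation*}
\Delta \left( x_0^{p} |x|^{-m} \right) = x_0^p |x|^{-m} \left( \frac{p(p-1)}{x_0^2} + \frac{m(m-2-2p)}{|x|^2} \right).
\end{equation*}
The function $f^{4/5}$ is of this form with $p = 16/15$ and $m = 64/15$. For these values $p(p-1) = 16/225$ and $m - 2 - 2p = 2/15 > 0$. Therefore
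\begin{equation*}
\sigma \geq \frac{4}{45}\, \frac{r^{1/2} f}{x_0^2} > 0,
\end{equation*}
and $\Hs B > 0$ by \eqref{square}. Moreover $f^3 = x_0^4 |x|^{-16}$, so the powers of $x_0$ cancel in the product
\begin{equation}\label{key}
\lambda \sigma^2 \geq \frac{5}{4} \left( \frac{4}{45} \right)^2 r^{-1/2} |x|^{-16}.
\end{equation}

The eigenvalues $\nu_1, \nu_2$ are $\gamma$-invariant, so it is enough to prove \eqref{Bbound} at points of $W$ with $1 \leq |x| \leq e$. These points have $r \leq e^8 R$. They lie in a fixed compact subset of $\HH^2 \setminus \{0\}$, on which $g$ is uniformly equivalent to the Euclidean metric. By \eqref{square}, the real determinant of $\Hs B$ is $(\lambda \sigma)^4$, and $\Hs B(0,Y) \geq \sigma |Y|^2$. Hence
\begin{equation*}
\nu_1 \nu_2 \geq c\, \lambda \sigma, \qquad \nu_1 + \nu_2 \geq c\, \sigma.
\end{equation*}
Combining this with \eqref{key},
\begin{equation*}
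(\nu_1+\nu_2)^3 \geq \nu_1 \nu_2 (\nu_1+\nu_2) \geq c.
\end{equation*}
Since $n \geq 3$, these two lower bounds give \eqref{Bbound}.
\end{proof}

Note that $\lambda \sigma$ tends to zero like $x_0^{2/3}$ along the edge $x_0=0$. So \eqref{Bbound} is false for $n = 2$.

\section{Comparison and proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Suppose that \eqref{maineq} has a $C^2$ solution for the data \eqref{metrics} and \eqref{Fdef}. We will bound $L$ from above. Let $U$ and $V$ be as before, put $\delta = R^{-1/2}$, and consider
\begin{equation*}
Q = V - \delta B \qquad \text{on} \qquad Z = \left\{ x \neq 0, \ x_0 \geq 0, \ \rho \leq R \right\}.
\end{equation*}
The function $Q$ is continuous and $\gamma$-invariant, and $Z / \langle \gamma \rangle$ is compact. So $Q$ attains its minimum at some point $z_1 \in Z$.

This minimum is negative. Indeed $V(q,1) = O(|q|)$ as $q \to 0$, because $U$ is differentiable, whereas $B(q,1) = |q|^{1/2}$.

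On the other hand, $Q \geq 0$ on $Z \setminus W$. Where $x_0 = 0$ or $q = 0$ we have $B = 0$, and $V \geq 0$ by Lemma \ref{boundary}. Where $\rho = R$ we have $\delta B \leq 1$ by \eqref{Binv}, and $V \geq 1$ by Lemma \ref{boundary}. It follows that $z_1 \in W$.

Thus $Q$ is $C^2$ near $z_1$, and $\Hs Q \geq 0$ at $z_1$. The function $U^0(q,x) = U(0,x)$ satisfies
\begin{equation*}
\Hs U^0 \big|_{(q,x)} (X,Y) = \Hs U \big|_{(0,x)} (0,Y) \geq 0.
\end{equation*}
Hence at $z_1$
\begin{equation*}
\Hs U \geq \Hs U^0 + \delta\, \Hs B \geq \delta\, \Hs B.
\end{equation*}
With both pairs of eigenvalues in increasing order, this gives $\mu_s \geq \delta \nu_s$ for $s = 1,2$. The image of $z_1$ in $N$ lies in $N_+$, where $\chi = 1$. By \eqref{reduced} and Lemmas \ref{0est} and \ref{barrier},
\begin{equation*}
\delta^n c_0 \leq \mu_1 \mu_2 (\mu_1+\mu_2)^{n-2} = e^{(n-1)(b-L)} \leq e^{(n-1)(C_0 - L)}.
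\end{equation*}
None of $\delta$, $c_0$ and $C_0$ depends on $L$. So there is no solution once
\begin{equation*}
L > C_0 - \frac{1}{n-1} \log \left( \delta^n c_0 \right). \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Let $\mathcal{T}$ be the set of $t \in [0,1]$ for which \eqref{deteq}, with $tF$ in place of $F$, has a smooth solution $(u_t,b_t)$ with $\sup_M u_t = 0$. Since $\det_G h$ is constant, $0 \in \mathcal{T}$. By Theorem \ref{mainthm}, $1 \notin \mathcal{T}$.

The linearization of the equation at a solution is a map
\begin{equation*}
\left( C^{2,\alpha}(M)/\R \right) \times \R \to C^{\alpha}(M)
\end{equation*}
of index zero. It is injective by the maximum principle, as in Lemma \ref{unique}. Hence $\mathcal{T}$ is open.

Suppose that $\|u_t\|_{C^2(M)}$ were bounded on $\mathcal{T}$. Evaluating \eqref{deteq} at a maximum and a minimum of $u_t$ bounds $|b_t|$, so the metrics $h_{u_t}$ would be uniformly equivalent to $G$. The operator $\log \det_G h_u$ is concave in $D^2 u$, and it would be uniformly elliptic along these solutions. The Evans-Krylov theorem \cite[Theorem 17.14]{GT} and the Schauder estimates would then bound all derivatives of $u_t$, and $\mathcal{T}$ would be closed. This contradicts the connectedness of $[0,1]$.
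\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} S. Alesker, {\em Solvability of the quaternionic Monge-Amp\`ere equation on compact manifolds with a flat hyperK\"ahler metric}, Adv. Math. 241 (2013), 192--219.

\bibitem{AS} S. Alesker and E. Shelukhin, {\em A uniform estimate for general quaternionic Calabi problem}, with an appendix by D. Barlet, Adv. Math. 316 (2017), 1--52.

\bibitem{AV1} S. Alesker and M. Verbitsky, {\em Plurisubharmonic functions on hypercomplex manifolds and HKT-geometry}, J. Geom. Anal. 16 (2006), 375--399.

\bibitem{AV2} S. Alesker and M. Verbitsky, {\em Quaternionic Monge-Amp\`ere equation and Calabi problem for HKT-manifolds}, Israel J. Math. 176 (2010), 109--138.

\bibitem{Bl} Z. B\l ocki, {\em On uniform estimate in Calabi-Yau theorem}, Sci. China Ser. A 48 (2005), suppl., 244--247.

\bibitem{DS} S. Dinew and M. Sroka, {\em On the Alesker-Verbitsky conjecture on hyperK\"ahler manifolds}, Geom. Funct. Anal. 33 (2023), 875--911.

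\bibitem{FWW} J. Fu, Z. Wang and D. Wu, {\em Form-type Calabi-Yau equations}, Math. Res. Lett. 17 (2010), 887--903.

\bibitem{FXZ} J. Fu, X. Xu and D. Zhang, {\em The Monge-Amp\`ere equation for $(n-1)$-quaternionic PSH functions on a hyperK\"ahler manifold}, arXiv:2301.09119.

\bibitem{GO} P. Gauduchon and L. Ornea, {\em Locally conformally K\"ahler metrics on Hopf surfaces}, Ann. Inst. Fourier 48 (1998), 1107--1127.

\bibitem{GTV} G. Gentili, A. Trusiani and L. Vezzoni, {\em Continuous solutions to the quaternionic Monge-Amp\`ere equation on locally flat HKT manifolds}, arXiv:2609.21528.

\bibitem{GV1} G. Gentili and L. Vezzoni, {\em Fully non-linear elliptic equations on compact hyperk\"ahler manifolds}, arXiv:2409.00420.

\bibitem{GV2} G. Gentili and L. Vezzoni, {\em HKT geometry on locally conformally hyperk\"ahler manifolds}, arXiv:2610.07897.

\bibitem{GZ} G. Gentili and J. Zhang, {\em Fully nonlinear elliptic equations on compact manifolds with a flat hyperK\"ahler metric}, arXiv:2112.12934.

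\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\em Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{GP} G. Grantcharov and Y. S. Poon, {\em Geometry of hyper-K\"ahler connections with torsion}, Comm. Math. Phys. 213 (2000), 19--37.

\bibitem{LW} M. Lejmi and P. Weber, {\em Quaternionic Bott-Chern cohomology and existence of HKT metrics}, Q. J. Math. 68 (2017), 705--728.

\bibitem{Po} A. V. Pogorelov, {\em The Minkowski multidimensional problem}, V. H. Winston \& Sons, Washington, D.C., 1978.

\bibitem{Sz} G. Sz\'ekelyhidi, {\em Fully non-linear elliptic equations on compact Hermitian manifolds}, J. Differential Geom. 109 (2018), 337--378.

\bibitem{STW} G. Sz\'ekelyhidi, V. Tosatti and B. Weinkove, {\em Gauduchon metrics with prescribed volume form}, Acta Math. 219 (2017), 181--211.

\bibitem{TW1} V. Tosatti and B. Weinkove, {\em The Monge-Amp\`ere equation for $(n-1)$-plurisubharmonic functions on a compact K\"ahler manifold}, J. Amer. Math. Soc. 30 (2017), 311--346.

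\bibitem{TW2} V. Tosatti and B. Weinkove, {\em Hermitian metrics, $(n-1,n-1)$ forms and Monge-Amp\`ere equations}, J. Reine Angew. Math. 755 (2019), 67--101.

\end{thebibliography}

\end{document}
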